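\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\codim}{\operatorname{codim}}
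\newcommand{\add}{\mathsf{add}}
\newcommand{\EG}{\mathsf{EG}}
\newcommand{\TMM}{\operatorname{MM}_1}
\newcommand{\TMMG}{\operatorname{MMG}_1}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\hi}[2]{\mathopen{[}#1,#2\mathclose{[}}

\begin{document}

\title[Mutations of splitting MM modules for arbitrary polygons]{Mutations of splitting maximal modifying modules:\\ the case of arbitrary polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a three dimensional complete local Gorenstein toric singularity. Nakajima proved that the splitting maximal modifying $R$-modules are connected by mutations when the polygon of $R$ is reflexive, and asked whether this holds for every polygon. We prove that it does, in a relative form. Every splitting modifying module $N$ is a direct summand of a splitting maximal modifying module, any two such completions are joined by splitting mutations that keep $N$ fixed, and all relations among these mutations are generated by squares and pentagons. These results follow from a topological one: the simplicial complex of splitting modifying modules is contractible, and each of its links is contractible or homotopy equivalent to a sphere.
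\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Van den Bergh introduced non-commutative crepant resolutions (= NCCRs) as algebras playing the role of crepant resolutions \cite{VdB}. If a three dimensional Gorenstein singularity has an NCCR, then the modules giving NCCRs are the maximal modifying (= MM) modules of Iyama and Wemyss \cite{IW}. Their mutation exchanges one indecomposable summand, and it is the algebraic counterpart of a flop. One therefore expects MM modules to be linked by mutations. This holds for terminal singularities by work of Iyama and Wemyss (see \cite{NV}), and it was recently proved for anticanonical cones over del Pezzo surfaces \cite{NV,Bou}. The general case is open; see \cite{HaHi} for isolated singularities.

\subsection{The case of toric singularities}
Let $R$ be the three dimensional complete local Gorenstein toric singularity given by a lattice polygon $\Delta$. An $R$-module is called splitting if it is a direct sum of rank one reflexive modules. The NCCRs given by splitting MM modules are those constructed from consistent dimer models (see \cite{Bro,IU,Boc}). A mutation of a splitting MM module need not be splitting, so it is a separate problem to connect these modules without leaving the splitting ones.

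Nakajima solved this problem for the sixteen reflexive polygons by listing the modules. He showed that the exchange graph $\EG(\TMMG(R))$ of splitting MM generators is connected, and deduced the same for the exchange graph $\EG(\TMM(R))$ of all splitting MM modules \cite[Theorem~5.1, Corollary~6.3]{Nak1}. His paper closes with the following question.

\begin{question}[{\cite[Question~6.4]{Nak1}}]\label{que}
Does $\EG(\TMM(R))$ remain connected when $\Delta$ is an arbitrary lattice polygon?
\end{question}

Tomonaga has since connected the toric NCCRs of Gorenstein toric singularities with class group of rank one \cite{Tom}. In dimension three this is the case of quadrilaterals. For toric compound Du Val singularities see also \cite{Nak2}.

We treat all polygons, and we allow any part of the module to be frozen. For a basic splitting modifying module $N$, possibly zero, let $\TMM(R;N)$ be the set of isomorphism classes of basic splitting MM modules having $N$ as a direct summand.

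\begin{theorem}[see Theorem~\ref{main}]\label{intro_main}
Let $R$ be any three dimensional complete local Gorenstein toric singularity, and let $N$ be a basic splitting modifying $R$-module.
\begin{enumerate}[\rm(1)]
\item The set $\TMM(R;N)$ is not empty.
\item Any two of its members are joined by a sequence of mutations of splitting MM modules, none of which is made at a summand of $N$.
\item The exchange graph $\EG(\TMM(R;N))$ becomes simply connected after attaching $2$-cells along cycles of length four and five.
\end{enumerate}
In particular, $\EG(\TMM(R))$ and $\EG(\TMMG(R))$ are connected for every polygon.
\end{theorem}

The last assertion consists of the cases $N=0$ and $N=R$. Part (1) says that a module which is maximal among splitting modifying modules is maximal among all modifying modules, and so gives an NCCR.

We derive Theorem~\ref{intro_main} from a statement about homotopy types. Let $\calK(R)$ be the simplicial complex with vertex set $\Cl(R)$ whose faces are the basic splitting modifying modules.

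\begin{theorem}[see Corollary~\ref{links}]\label{intro_links}
The complex $\calK(R)$ is contractible. The link of each of its faces is contractible or homotopy equivalent to a sphere.
\end{theorem}

The closest earlier results are combinatorial. Bocklandt connected the dimer models of a reflexive polygon by mutations \cite{Boc}. For an arbitrary polygon, Goncharov and Kenyon connected all minimal bipartite graphs on the torus by local moves \cite[Theorem~2.5]{GK} (see also \cite{GG}). George and Inchiostro showed that sequences of moves from a graph to itself realize every element of a group isomorphic to $\Cl(R)$ \cite{GI}. We expect that the case $N=0$ of Theorem~\ref{intro_main}(2) can also be assembled from these two results. However, they give no control over which faces are mutated, and such control is needed already for $N=R$. We do not use them.

On a disc, the analogue of (1) is the purity theorem for weakly separated collections \cite{DKK,OPS}, and the analogue of (2) is due to Oh and Speyer \cite{OS}. Cycles in flip graphs on a disc were studied in \cite{BW}, and related homotopy types in \cite{HH,OlS}.

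Our proof identifies splitting modifying modules with doubly periodic weakly separated subsets of a root lattice of type $A$. This is parallel to the description of rigid sums of rank one modules in Grassmannian cluster categories \cite{JKS}, and the coordinates we use correspond to Fock's discrete Abel map \cite{Foc}. The main outside input is the theory of plabic tilings of \cite{OPS}. The use of hypersimplices follows Postnikov \cite{Pos}. From \cite{OS} we take the idea of comparing the two kinds of triangles that can be attached to an edge on the boundary of a hole. On the torus there is no outer boundary to start from, and a periodic set may have no edges at all. We deal with this through a contractibility theorem for the set of all real points compatible with a given set (Proposition~\ref{fibre}).

Section~\ref{sec_pre} collects the results that we quote. Section~\ref{sec_comp} translates the problem and proves the contractibility theorem. We determine the links in Section~\ref{sec_links}, and return to mutations in Section~\ref{sec_mut}.

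\subsection*{Conventions and Notations}
The base field $\Bbbk$ is algebraically closed of characteristic zero, and modules are finitely generated. The set $[n]=\{1,\dots,n\}$ carries both its linear and its cyclic order. We write $\oi{a}{b}$ and $\hi{a}{b}$ for the open and half-open cyclic intervals from $a$ to $b$. The empty set and $[n]$ count as cyclic intervals. We denote by $\varepsilon_a$ the unit vectors of $\RR^n$, by $\one_I$ the indicator vector of $I\subset[n]$, and by $\|\cdot\|$ the maximum norm. The unreduced suspension is written $\Sigma$, with $S^{-1}=\emptyset$ and $\Sigma\emptyset=S^0$.

\section{Preliminaries}\label{sec_pre}

\subsection{Toric singularities}
Let $v'_1,\dots,v'_n\in\ZZ^2$ be the vertices of $\Delta$ in cyclic order, so $n\ge3$. Put $v_i=(v'_i,1)$, and let $\sigma$ be the cone spanned by the $v_i$. Throughout, $R$ is the completion of $\Bbbk[\sigma^\vee\cap\ZZ^3]$ at its monomial maximal ideal. It is a three dimensional Gorenstein normal domain.

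Define $\iota\colon\ZZ^3\to\ZZ^n$ by $\iota(\bm)=(\langle\bm,v_i\rangle)_i$. For $\bu\in\ZZ^n$, let $D(\bu)$ be the completion of the divisorial ideal spanned by the monomials whose exponent $\bm$ satisfies $\iota(\bm)\ge\bu$.

\begin{lemma}\label{toric}
\begin{enumerate}[\rm(1)]
\item The assignment $\bu\mapsto D(\bu)$ induces $\ZZ^n/\iota(\ZZ^3)\cong\Cl(R)$. Moreover, $\Hom_R(D(\bw),D(\bu))=D(\bu-\bw)$.
\item $D(\bu)$ is Cohen--Macaulay if and only if $\{i\mid\langle\bm,v_i\rangle\ge u_i\}$ is a cyclic interval for every $\bm\in\ZZ^3$.
\end{enumerate}
\end{lemma}

For (1) see \cite[Chapter~4]{BG}; completion does not change the class group by \cite{Fle}. For (2) see \cite[Section~5]{Boc}.

\subsection{Maximal modifying modules and their mutations}

\begin{definition}
A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is a Cohen--Macaulay $R$-module. We include the zero module. A modifying module $M$ is \emph{MM} if every reflexive module $M'$ such that $M\oplus M'$ is modifying lies in $\add M$. A module is \emph{basic} if its indecomposable summands are pairwise non-isomorphic.
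\end{definition}

Let $M=M'\oplus M''$ be a basic MM module with $M''$ indecomposable, and let $\varphi$ be a minimal right $(\add M')$-approximation of $M''$. The \emph{mutation} of $M$ at $M''$ is $M'\oplus\Ker\varphi$, taken up to additive closure. It is again MM \cite[Section~6]{IW}. The graph $\EG(\TMM(R;N))$ has vertex set $\TMM(R;N)$, and two distinct vertices are joined if one is a mutation of the other. The graphs $\EG(\TMM(R))$ and $\EG(\TMMG(R))$ are the cases $N=0$ and $N=R$.

\begin{proposition}\label{known}
\begin{enumerate}[\rm(1)]
\item There is a splitting MM $R$-module.
\item Every modifying $R$-module is a direct summand of an MM module.
\item All basic MM $R$-modules have the same number of indecomposable summands.
\end{enumerate}
\end{proposition}

Part (1) is the existence of NCCRs from dimer models \cite{Bro,Gul,IU}; see \cite[Section~3]{Nak1}. Given (1), parts (2) and (3) are in \cite[Section~4]{IW}, where (3) comes from the derived equivalence of the endomorphism rings.

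\subsection{Weakly separated collections}
We call a real vector indexed by a cyclically ordered set \emph{separated} if it has no four entries, in cyclic order, with signs $+,-,+,-$. Equivalently, the index set is the disjoint union of two cyclic intervals such that the vector is $\ge0$ on one and $\le0$ on the other. The separated vectors form a closed cone, stable under $x\mapsto-x$.

Two $k$-subsets $Z,Z'$ of $[m]$ are \emph{weakly separated} \cite{LZ} if $\one_Z-\one_{Z'}$ is separated. Let $\calC$ be a collection of pairwise weakly separated $k$-subsets. Its \emph{cliques} are the sets $\{Z\in\calC\mid Z\supset Y\}$ with $|Y|=k-1$ and the sets $\{Z\in\calC\mid Z\subset Y\}$ with $|Y|=k+1$. Put $q(Z)=\sum_{i\in Z}(i,i^2)$, and let $\Pi$ be the convex polygon whose vertices are the points $q(Z)$ for the cyclic intervals $Z$ of size $k$.

\begin{theorem}[{\cite{OPS}; see also \cite[Sections~1 and 4]{OS}}]\label{OPS}
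Let $2\le k\le m-2$, and consider weakly separated collections of $k$-subsets of $[m]$ that are maximal by inclusion.
\begin{enumerate}[\rm(1)]
\item Any two of them are joined by moves of the following kind. For cyclically ordered $a,s,b,t\notin Y$, replace $Y\cup\{a,b\}$ by $Y\cup\{s,t\}$ in a collection that also contains the four sets $Y\cup\{i,j\}$ with $i\in\{s,t\}$, $j\in\{a,b\}$.
\item Let $\calC$ be one of them. The convex hulls of the $q$-images of its cliques with at least three members are the $2$-cells of a polygonal subdivision of $\Pi$. The map $q$ is a bijection from $\calC$ to the vertices of this subdivision, and only cyclic intervals go to the boundary. If $Z,Z'\in\calC$ and $|Z\setminus Z'|=1$, then $q(Z)$ and $q(Z')$ span a side or a diagonal of a $2$-cell.
\end{enumerate}
\end{theorem}

\subsection{Tools from topology}
Let $f$ be a function on a polytopal complex that is affine on cells, is non-constant on edges, and takes a closed discrete set of values on vertices. The \emph{descending} (resp.\ \emph{ascending}) \emph{link} of a vertex $y$ is the link of $y$ in the union of the cells on which $f$ attains its maximum (resp.\ minimum) at $y$.

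\begin{lemma}\label{top}
\begin{enumerate}[\rm(1)]
\item If all ascending and descending links of $f$ are contractible, then the inclusion of any level set of $f$ is a homotopy equivalence.
\item Let $\mathcal P,\mathcal Q$ be posets and let $\mathcal R\subset\mathcal P\times\mathcal Q$ be downward closed. If all fibres of both projections of $\mathcal R$ are contractible, then $\mathcal P\simeq\mathcal Q$.
\item Let a connected regular CW complex be covered by subcomplexes whose non-empty finite intersections are simply connected. Then it has the same fundamental group as the nerve of the covering.
\item Let a simplicial complex $K$ be the union of subcomplexes $K_1,\dots,K_r$, where $r\ge2$. If every intersection of at least one and fewer than $r$ of them is contractible, then $K\simeq\Sigma^{r-1}(K_1\cap\dots\cap K_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), (2) and (3) see \cite[Section~2]{BB}, \cite[Theorem~10.10]{Bjo1} and \cite[Theorem~6]{Bjo2}, respectively. Part (4) is standard for $r=2$. For $r>2$, the complex $K'=\bigcup_{i<r}K_i$ is contractible by induction. Hence $K\simeq\Sigma(K'\cap K_r)$, and the induction hypothesis applies to the covering of $K'\cap K_r$ by the $K_i\cap K_r$.
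\end{proof}

\section{Splitting modifying modules and compatible sets}\label{sec_comp}

\subsection{Periodic sets}
Put $V=\{x\in\RR^n\mid\sum_ax_a=0\}$ and $L=V\cap\ZZ^n$. The vectors $\rho_{ab}=\varepsilon_a-\varepsilon_b$ with $a\ne b$ are called \emph{roots}. The map $\partial\colon\ZZ^n\to L$ given by $(\partial\bu)_a=u_a-u_{a-1}$ is surjective, and its kernel consists of the constant vectors, which lie in $\iota(\ZZ^3)$. Hence $\Cl(R)\cong L/\Lambda$, where
\[
\Lambda=\partial\iota(\ZZ^3)=\bigl\{(\langle\bm',v'_a-v'_{a-1}\rangle)_a \bigm| \bm'\in\ZZ^2\bigr\}\cong\ZZ^2.
\]
For $x=\partial\bu$ we write $D_x=D(\bu)$, which is well defined up to isomorphism.

\begin{definition}
Two points of $V$ are \emph{compatible} if their difference is separated. A subset of $L$ is \emph{compatible} if its points are pairwise compatible. A \emph{periodic set} is a $\Lambda$-stable compatible subset of $L$, possibly empty.
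\end{definition}

Let $\pi=(\pi_1,\pi_2)\colon V\to\RR^2$ be the map $\pi(x)=\sum_ax_a\,(a,a^2)$.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(1)]
\item There is $\kappa>0$ with $\|x\|\le\kappa\|\pi(x)\|$ for all separated $x\in V$.
\item If $0\ne\lambda\in\Lambda$ and $\|x\|\le1$, then $x+\lambda$ is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness it suffices to show that $\pi(x)\ne0$ for separated $x\ne0$. Split $[n]$ into two cyclic intervals with $x\ge0$ on the first and $x\le0$ on the second. The points $(a,a^2)$ are the vertices of a convex polygon in cyclic order. So some affine function $g$ is positive on those indexed by the first interval and negative on the others. Then $\sum_ax_ag(a,a^2)>0$. Since $\sum_ax_a=0$, this sum is the value at $\pi(x)$ of the linear part of $g$.

(2) The directions of the sides $v'_a-v'_{a-1}$ turn strictly monotonically once around the circle. Hence $\lambda\ge1$ on one non-empty cyclic interval and $\lambda\le-1$ on another, and each of the two gaps between them has at most one index. We have $x+\lambda\ge0$ on the first interval and $x+\lambda\le0$ on the second. An index in a gap is adjacent to both intervals, so it can be added to the appropriate one.
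\end{proof}

In particular, every $\Lambda$-orbit is a periodic set. We shall also use the following observation on $\bu\in\ZZ^n$:
\begin{equation}\label{unimodal}
\partial\bu\text{ is separated}\iff\{i\mid u_i\le h\}\text{ is a cyclic interval for all }h\in\ZZ.
\end{equation}
Indeed, if $\partial\bu$ is separated, then $\bu$ rises weakly along one arc and falls weakly along the other. If it is not, then $\bu$ has two distinct plateaus that are local maxima, and the right-hand condition fails when $h+1$ is the smaller of their heights.

\begin{proposition}\label{dictionary}
The assignment $X\mapsto M_X=\bigoplus_{x+\Lambda\subset X}D_x$ is a bijection from periodic sets to isomorphism classes of basic splitting modifying modules. The number of orbits in a periodic set is bounded in terms of $\Delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(1), $\pi$ is injective on compatible sets. Thus $\pi(\Lambda)$ has finite index in $\ZZ^2$, and $X/\Lambda$ injects into $\ZZ^2/\pi(\Lambda)$. This gives the bound.

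Write $\bm=(\bm',h)$ in Lemma~\ref{toric}(2). By \eqref{unimodal}, $D_x$ is Cohen--Macaulay if and only if $x+\lambda$ is separated for every $\lambda\in\Lambda$. The bijection follows from $\Hom_R(D_y,D_x)\cong D_{x-y}$ and the Krull--Schmidt property.
\end{proof}

\subsection{Cells}
The hyperplanes $x_a\in\ZZ$ cut $V$ into \emph{cells}. The vertices are the points of $L$. The cells of positive dimension are the hypersimplices
\[
H(\beta,J)=V\cap(\beta+[0,1]^J),
\]
where $\beta\in\ZZ^n$, $J\subset[n]$, and $k=-\sum_a\beta_a$ satisfies $0<k<|J|$. This cell has dimension $|J|-1$, and its vertices are the points $\beta+\one_I$ with $I\subset J$ and $|I|=k$. It is a simplex exactly when $k=1$ or $k=|J|-1$.

The cells of positive dimension containing $y\in L$ are
\[
H(y;S,T)=H(y-\one_T,S\cup T),
\]
where $S,T\subset[n]$ are disjoint and non-empty. The edges of this cell at $y$ end at the points $y+\rho_{st}$ with $(s,t)\in S\times T$. Its vertex figure at $y$ is the product $\triangle_S\times\triangle_T$ of the simplices with vertex sets $S$ and $T$.

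For any subset $X\subset L$ and any $y\in L$, put
\begin{align*}
P(X)&=\{z\in V\mid z\text{ is compatible with every }w\in X\},\\
A_X(y)&=\{(s,t)\mid s\ne t,\ y+\rho_{st}\in P(X)\}.
\end{align*}
The set $P(X)$ is closed, and for $w\in L$ the signs of $z-w$ are constant on the relative interior of each cell. Hence $P(X)$ is a subcomplex. Part (1) of the next lemma is a version of \cite[Lemma~5.1]{OS}.

\begin{lemma}\label{local}
Let $X\subset L$ and $y\in P(X)\cap L$.
\begin{enumerate}[\rm(1)]
\item If $a,s,b,t$ are distinct and cyclically ordered, and $(s,b),(a,t)\in A_X(y)$, then $(a,b),(s,t)\in A_X(y)$.
\item Let $S\times T\subset A_X(y)$ with $S,T$ non-empty. If $y\notin X$, or if $S$ and $T$ lie in disjoint cyclic intervals, then $H(y;S,T)\subset P(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $X=\{w\}$. A point $z$ in the relative interior of $H(0;S,T)$ has $0<z_s<1$ on $S$, has $-1<z_t<0$ on $T$, and vanishes elsewhere. This settles the case $w=0$.

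Let $w\ne0$. Since $w$ is separated, there are disjoint cyclic intervals $I_+$ and $I_-$, with $I_+$ running from the first to the last positive entry of $w$ and $I_-$ from the first to the last negative entry. They are divided by two possibly empty \emph{gaps}, on which $w$ vanishes. We claim that $(s,t)\in A_X(0)$ if and only if the following hold.
\begin{enumerate}[(a)]
\item $s$ is not a zero of $w$ in $I_+$, and $t$ is not a zero of $w$ in $I_-$.
\item If $s$ and $t$ lie in the same gap, then within that gap $t$ is nearer to $I_+$ than $s$.
\end{enumerate}

Suppose that $s$ is a zero in $I_+$. Then $w-\rho_{st}$ is negative at $s$, and it has positive entries in $I_+$ on both sides of $s$. The entries of $w$ outside $I_+$ have sum at most $-2$, so $w-\rho_{st}$ also has a negative entry outside $I_+$. Hence it is not separated. The condition on $t$ is symmetric. If (b) fails, then passing from $I_+$ through $s$ and $t$ to $I_-$ we read the signs $+,-,+,-$ in $w-\rho_{st}$.

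Conversely, suppose that (a) and (b) hold for all $(s,t)\in S\times T$, and let $z$ be as above. The vector $w-z$ has the sign of $w$ wherever $w\ne0$. At the zeros of $w$ it is negative on $S$, positive on $T$ and zero elsewhere. By (a) it is $\ge0$ on $I_+$ and $\le0$ on $I_-$. By (b), in each gap its positive entries are nearer to $I_+$ than its negative ones. So $w-z$ is separated, and $H(0;S,T)\subset P(X)$. This proves the claim and part (2).

In part (1), condition (a) is inherited. If $(s,t)$ violates (b), then $b$ or $a$ lies between $s$ and $t$ in their gap, and accordingly $(s,b)$ or $(a,t)$ violates (b). If $(a,b)$ violates (b), then $s$ or $t$ lies between $a$ and $b$ in their gap, with the same consequence.
\end{proof}

Let $e$ be the oriented edge from $y$ to $y+\rho_{ab}$. The third vertex of a triangle containing $e$ is $y+\rho_{ub}$ or $y+\rho_{au}$, with $u\ne a,b$. We define the \emph{apexes} of $e$ to be
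\[
x_u=y+\rho_{ub}\quad(u\in\oi{a}{b}),\qquad x_u=y+\rho_{au}\quad(u\in\oi{b}{a}).
\]
The remaining third vertices are the apexes of the reversed edge. The images of the apexes of $e$ under $\pi$ lie strictly on one side of the line through $\pi(e)$, and those of the reversed edge lie strictly on the other. This follows from the convex position of the points $(u,u^2)$, since $\pi(x_u)$ is $\pi(y)+\pi(\rho_{ub})$ in the first case and $\pi(y+\rho_{ab})-\pi(\rho_{ub})$ in the second.

For $U\subset[n]\setminus\{a,b\}$ put
\[
H_U=H\bigl(y;\ \{a\}\cup(U\cap\oi{a}{b}),\ \{b\}\cup(U\cap\oi{b}{a})\bigr).
\]
These are exactly the cells containing $e$ in which every triangle containing $e$ has an apex of $e$ as its third vertex. The apexes in $H_U$ are the $x_u$ with $u\in U$. Applying the two parts of Lemma~\ref{local} in turn gives the following.

\begin{corollary}\label{span}
If $P(X)$ contains both ends of $e$ and the points $x_u$ for $u\in U$, then $H_U\subset P(X)$.
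\end{corollary}

\subsection{Existence of neighbours}

\begin{lemma}\label{exist}
Let $X\subset L$ be compatible, and let $y\in P(X)\cap L$.
\begin{enumerate}[\rm(1)]
\item $A_X(y)$ contains a pair $(s,t)$ with $s<t$.
\item If $(a,b)\in A_X(y)$, then some apex of the edge from $y$ to $y+\rho_{ab}$ lies in $P(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may add $y$ to $X$, and in (2) also $y+\rho_{ab}$. We may assume that $y=0$. There are only finitely many candidates, so a counterexample would give a finite counterexample. Thus we may assume that $X$ is finite.

Choose an integer $r$ larger than all $\|w\|$ with $w\in X$. Divide $[2rn]$ into consecutive blocks $B_1,\dots,B_n$ of size $2r$, and declare each block to be \emph{initial} or \emph{final}. For $w\in X$, let $Z(w)$ be the $rn$-subset that meets each $B_c$ in its initial or final segment of size $r+w_c$, according to the declaration. On $B_c$, the non-zero entries of $\one_{Z(w)}-\one_{Z(w')}$ have the sign of $w_c-w'_c$. So the sets $Z(w)$ are pairwise weakly separated. Extend them to a maximal collection $\calC$.

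For $Z\in\calC$ put $\overline Z=(|Z\cap B_c|-r)_c\in L$. Summing a separated vector over consecutive blocks gives a separated vector. Therefore $\overline Z\in P(X)$.

Each of the $n\ge3$ blocks contains a member of $Z_0=Z(0)$ next to a non-member. So $Z_0$ is not a cyclic interval, and $q(Z_0)$ is an interior vertex of the subdivision in Theorem~\ref{OPS}(2).

(1) Take all blocks initial. The first coordinate decreases along some edge leaving $q(Z_0)$. Hence $\calC$ contains a set $Z=(Z_0\cup\{i\})\setminus\{j\}$ with $i\notin Z_0$, $j\in Z_0$ and $i<j$. In each block the members of $Z_0$ come first, so $i\in B_s$ and $j\in B_t$ with $s<t$. Then $\overline Z=\rho_{st}$.

(2) Take $B_a$ final and $B_b$ initial. Then $Z(\rho_{ab})=(Z_0\cup\{i\})\setminus\{j\}$, where $i$ and $j$ are the $r$-th elements of $B_a$ and $B_b$. The segment from $q(Z_0)$ to $q(Z(\rho_{ab}))$ is a diagonal or an interior edge of the subdivision. So on each side of it there is a third member of a clique containing both sets. By the computation of sides made above for apexes, $\calC$ contains either
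\[
Z=(Z_0\cup\{i'\})\setminus\{j\}\ \text{ with } i'\in\oi{i}{j},\ i'\notin Z_0,
\]
or
\[
Z=(Z_0\cup\{i\})\setminus\{j'\}\ \text{ with } j'\in\oi{j}{i},\ j'\in Z_0.
\]
The elements of $B_a\cup B_b$ in $\oi{i}{j}$ belong to $Z_0$, and those in $\oi{j}{i}$ do not. Hence $i'\in B_u$ with $u\in\oi{a}{b}$, or $j'\in B_u$ with $u\in\oi{b}{a}$. In both cases $\overline Z=x_u$.
\end{proof}

\subsection{Contractibility}

\begin{lemma}\label{desc}
If $X\subset L$ is compatible, then all ascending and descending links of $\pi_1$ on $P(X)$ are contractible.
\end{lemma}

\begin{proof}
Replacing $X$ by $-X$ exchanges the two kinds of links, so we consider the descending link of a vertex $y$. Let $G=\{(s,t)\in A_X(y)\mid s<t\}$, ordered coordinatewise. By Lemma~\ref{local}(2), the link is
\[
\mathcal D(G)=\bigcup_{S\times T\subset G}\triangle_S\times\triangle_T.
\]
The set $G$ is non-empty by Lemma~\ref{exist}(1). Two incomparable elements have the form $(a,t),(s,b)$ with $a<s<b<t$. So $G$ is a sublattice of $[n]\times[n]$ by Lemma~\ref{local}(1). Let $(a',b')$ be its maximum. We show:
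\begin{itemize}
\item[$(*)$] for every other $(a,b)\in G$, some larger element of $G$ shares a coordinate with $(a,b)$.
\end{itemize}
This is clear if $a=a'$ or $b=b'$, so let $a<a'$ and $b<b'$. By Lemma~\ref{exist}(2), $A_X(y)$ contains $(u,b)$ with $a<u<b$, or $(a,u)$ with $u>b$, or $(a,u)$ with $u<a$. The first two cases give $(*)$ directly. In the third, $a,a',b',u$ are cyclically ordered, and Lemma~\ref{local}(1) gives $(a,b')\in G$.

We now prove by induction on $|G|$ that $\mathcal D(G)$ is contractible for every non-empty sublattice $G$ satisfying $(*)$. Let $|G|>1$, and let $(a,b)$ be the minimum. By $(*)$ and symmetry, we may assume that $(s,b)\in G$ for some $s>a$. Taking joins, we see that $(a,t)\in G$ implies $(s,t)\in G$. Therefore moving the barycentric weight of $a$ linearly to $s$ in the first factor is a deformation retraction of $\mathcal D(G)$ onto $\mathcal D(G')$, where $G'$ consists of the elements with first coordinate greater than $a$. The set $G'$ is a smaller non-empty sublattice satisfying $(*)$.
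\end{proof}

\begin{proposition}\label{fibre}
Let $X\subset L$ be compatible, and let $p=(p_1,p_2)\in\RR^2$ with $p_1\in\QQ\setminus\ZZ$. Then $P(X)_p=P(X)\cap\pi^{-1}(p)$ is contractible.
\end{proposition}

\begin{proof}
If $X=\emptyset$, then $P(X)_p$ is an affine space. Let $X\ne\emptyset$. The function $\pi_1$ is integral on vertices and non-constant on edges. By Lemmas~\ref{desc} and \ref{top}(1), the inclusion of $Y=P(X)\cap\pi_1^{-1}(p_1)$ into $P(X)$ is a homotopy equivalence.

The complex $Y$ is polytopal. Its vertices lie in the interiors of edges of $P(X)$, and its edges are sections of triangles. The function $\pi_2$ is non-constant on these edges, because $\pi$ is injective on each triangle. Its values at the vertices are rational with bounded denominators.

Consider a vertex of $Y$ lying on the edge $e$. The ascending edges of $Y$ at this vertex come from the triangles on one side of $\pi(e)$, and the descending edges from those on the other side. So each of its two links is, for one of the two orientations of $e$, the simplicial complex of all sets $U$ with $H_U\subset P(X)$. This is a full simplex by Corollary~\ref{span}, and it is non-empty by Lemma~\ref{exist}(2). Lemma~\ref{top}(1) now shows that the inclusion $P(X)_p\subset P(X)$ is a homotopy equivalence, for every $p$ as in the statement.

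Fix $w\in X$ and take such a $p$ with $\kappa\|p-\pi(w)\|<1$. By Lemma~\ref{basic}(1), $P(X)_p$ lies in $\{z\in P(X)\mid\|z-w\|<1\}$. This set is star-shaped about $w$, since $w$ is a vertex of the smallest cell containing any such $z$. Thus a homotopy equivalence into $P(X)$ is null-homotopic. Hence $P(X)$ is contractible, and so are all the $P(X)_p$.
\end{proof}

\section{The complex of splitting modifying modules}\label{sec_links}

For a periodic set $X$, let $\calK_X$ be the following simplicial complex. Its vertices are the $\Lambda$-orbits in $(P(X)\cap L)\setminus X$. A set of vertices is a face if their union is compatible, and we identify a face with this union. The complex $\calK_X$ is flag, that is, pairwise adjacent vertices span a face. By Proposition~\ref{dictionary}, $\calK_\emptyset=\calK(R)$, and $\calK_X$ is the link of $M_X$. It is empty exactly when $X$ is a maximal periodic set.

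\subsection{Rims}
Let $H=H(\beta,J)$ be a cell of positive dimension. Its \emph{rim} is the set of vertices $\beta+\one_I$ for which $I$ is a cyclic interval of $J$ in the induced cyclic order. All vertices lie on the rim if and only if $H$ is a simplex. If $H\subset P(X)$, we let $\calK_X(H)$ be the full subcomplex of $\calK_X$ on the orbits $w+\Lambda$ with $H\subset P(w+\Lambda)$.

\begin{lemma}\label{cone}
Let $H\subset P(X)$ be a cell of positive dimension, where $X$ is periodic.
\begin{enumerate}[\rm(1)]
\item A vertex $z$ of $H$ satisfies $H\subset P(z+\Lambda)$ if and only if it lies on the rim. In particular, vertices off the rim are not in $X$.
\item If the rim is not contained in $X$, then $\calK_X(H)$ is a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\beta+\one_I$, and let $z'$ be in the relative interior of $H$. Then $z-z'$ is positive on $I$, negative on $J\setminus I$ and zero elsewhere. So it is separated exactly when $z$ is on the rim. For $0\ne\lambda\in\Lambda$, the vector $z-z'+\lambda$ is separated by Lemma~\ref{basic}(2). This proves (1).

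If $z\notin X$ is on the rim, then $z+\Lambda$ is a vertex of $\calK_X(H)$ by (1). It is adjacent to all other vertices of this flag complex, because $z\in H$.
\end{proof}

Suppose that $H=H(\beta,J)$ is not a simplex. Choose a rim vertex $y=\beta+\one_T$ and put $S=J\setminus T$, so that $|S|,|T|\ge2$. Let $a$ and $b$ be the first elements of the cyclic intervals $S$ and $T$ of $J$. Then $y+\rho_{ab}$ is also on the rim. For the edge $e$ from $y$ to $y+\rho_{ab}$ we have
\begin{equation}\label{present}
H=H_U,\qquad U=J\setminus\{a,b\}.
\end{equation}
The apexes $x_u$ with $u\in U$ are vertices of $H$ off the rim.

\begin{lemma}\label{block}
Let $e$ be an oriented edge as above, and suppose that $H_U$ is not a simplex. If $u\notin U\cup\{a,b\}$, then $x_u$ is incompatible with some rim vertex of $H_U$.
\end{lemma}

\begin{proof}
Write $H_U=H(y;S,T)=H(\beta,J)$ and $k=|T|$. Let $u^-$ and $u^+$ be the elements of $J$ just before and just after $u$.

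If $u\in\oi{a}{b}$, then $x_u=\beta+\one_{T\setminus\{b\}}+\varepsilon_u$ and $u^\pm\notin T\setminus\{b\}$. Since $k\ge2$, there is a cyclic interval $I$ of $J$ of size $k$ containing $u^-$ and $u^+$. By counting, it misses some $t\in T\setminus\{b\}$. Then $\beta+\one_I-x_u$ has signs $+,-,+,-$ at $u^-,u,u^+,t$.

If $u\in\oi{b}{a}$, then $x_u=\beta+\one_{T\cup\{a\}}-\varepsilon_u$ and $u^\pm\in T\cup\{a\}$. Since $|J|-k\ge2$, there is a cyclic interval $I$ of $J$ of size $k$ missing $u^-$ and $u^+$. By counting, it contains some $s\notin T\cup\{a\}$. Then $x_u-\beta-\one_I$ has signs $+,-,+,-$ at $u^-,u,u^+,s$.
\end{proof}

\subsection{Homotopy types of the links}

\begin{theorem}\label{dichotomy}
Let $X$ be a periodic set that is not maximal.
\begin{enumerate}[\rm(1)]
\item If every cell $H\subset P(X)$ whose rim lies in $X$ is a simplex, then $\calK_X$ is contractible.
\item Let $H\subset P(X)$ be a cell of dimension $m-1$ that is not a simplex and whose rim lies in $X$. Write $H=H_U$ as in \eqref{present}. Let $C$ be a maximal compatible set of vertices of $H$, and put $X'=X\cup(C+\Lambda)$. Then:
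\begin{enumerate}[\rm(a)]
\item $X'$ is a periodic set properly containing $X$, and $\calK_{X'}=\calK_X(H)$;
\item $\calK_X$ is the union of the closed stars of the vertices $x_u+\Lambda$ with $u\in U$;
\item $\calK_X\simeq\Sigma^{m-3}\calK_{X'}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $w\in(P(X)\cap L)\setminus X$. Choose $p\in\RR^2$ with $p_1\in\QQ\setminus\ZZ$ and $\kappa\|p-\pi(w)\|<1$. Let $\mathcal Q$ be the poset of cells $H\subset P(X)$ whose relative interior meets $\pi^{-1}(p)$. These cells have positive dimension, and $\mathcal Q$ is the face poset of the polytopal complex $P(X)_p$.

No $H\in\mathcal Q$ has its rim in $X$. Indeed, such an $H$ would be a simplex with all vertices in $X$, and hence compatible with $w$. Lemma~\ref{local}(2) would give $H\subset P(\{w\})$. A point $z\in H$ over $p$ would then satisfy $\|z-w\|<1$ by Lemma~\ref{basic}(1). So $w$ would be a vertex of $H$, contradicting $w\notin X$.

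Let $\mathcal P$ be the poset of non-empty faces of $\calK_X$, and put
\[
\mathcal R=\{(F,H)\in\mathcal P\times\mathcal Q\mid H\subset P(F)\}.
\]
This relation is downward closed. Its fibre over $H$ is the face poset of $\calK_X(H)$, which is contractible by Lemma~\ref{cone}(2). Its fibre over $F$ is the face poset of $P(X\cup F)_p$, which is contractible by Proposition~\ref{fibre}. By Lemma~\ref{top}(2) we get $\calK_X\simeq P(X)_p$, and this is contractible by Proposition~\ref{fibre}.

(2)(a) The set $C+\Lambda$ is compatible by Lemma~\ref{basic}(2), and it lies in $P(X)$. So $X'$ is periodic. Rim vertices are compatible with all vertices of $H$, so $C$ contains the rim and at least one other vertex. Hence $X'\ne X$ by Lemma~\ref{cone}(1).

Both $\calK_{X'}$ and $\calK_X(H)$ are full subcomplexes of $\calK_X$, so it suffices to compare their vertices. Let $w+\Lambda$ be a vertex of $\calK_X(H)$. Then $w\in P(X')$. If $w$ were in $C+\Lambda$, then by Lemma~\ref{cone}(1) a translate of $w$ would be on the rim, which lies in $X$. So $w+\Lambda$ is a vertex of $\calK_{X'}$.

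Conversely, let $w\in(P(X')\cap L)\setminus X'$. By the maximality of $C$, the point $w$ is not a vertex of $H$. Compatible sets of vertices of $H=H(\beta,J)$ are the same as weakly separated collections of $k$-subsets of $J$. A move in Theorem~\ref{OPS}(1) replaces a vertex $z$ by the opposite vertex of an octahedron $H(z;\{s,t\},\{a,b\})$, whose other four vertices belong to the collection. If $w$ is compatible with the collection before the move, then it is so afterwards, by Lemma~\ref{local}(2) and $z\ne w$. Every vertex of $H$ lies in some maximal collection, so $w$ is compatible with all vertices of $H$. Another application of Lemma~\ref{local}(2) gives $H\subset P(\{w\})$. The same holds for each translate of $w$, so $w+\Lambda$ is a vertex of $\calK_X(H)$.

(b) For $u\in U$, the apex $x_u$ is in $P(X)$, and it is not in $X$ by Lemma~\ref{cone}(1). Let $K_u$ be the closed star of $x_u+\Lambda$ in $\calK_X$. It is the full subcomplex on the orbits compatible with $x_u$. Let $F$ be a face of $\calK_X$. Both ends of $e$ lie in $X$, so Lemma~\ref{exist}(2) gives an apex $x_u\in P(X\cup F)$. Since the rim of $H$ lies in $X$, Lemma~\ref{block} forces $u\in U$. Then $F$ is a face of $K_u$.

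(c) For $\emptyset\ne U'\subset U$, Corollary~\ref{span} gives
\[
\bigcap_{u\in U'}K_u=\calK_X(H_{U'}).
\]
Suppose that $U'\ne U$. If $H_{U'}$ is a simplex, then its rim contains a point $x_u\notin X$. If it is not a simplex, choose $u\in U\setminus U'$. By Lemma~\ref{block}, some rim vertex of $H_{U'}$ is incompatible with $x_u\in P(X)$, so this vertex is not in $X$. In both cases $\calK_X(H_{U'})$ is a cone by Lemma~\ref{cone}(2). Since $|U|=m-2\ge2$, the assertion follows from (a), (b) and Lemma~\ref{top}(4).
\end{proof}

\begin{corollary}\label{links}
Let $X$ be a periodic set.
\begin{enumerate}[\rm(1)]
\item $\calK_X$ is contractible or homotopy equivalent to a sphere $S^d$ with $d\ge-1$. The complex $\calK(R)=\calK_\emptyset$ is contractible.
\item If $\calK_X$ is non-empty and disconnected, then it consists of two points $x+\Lambda$ and $x'+\Lambda$. Here $x$ and $x'$ are the two vertices off the rim of an octahedral cell whose rim lies in $X$.
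\end{enumerate}
\end{corollary}

\begin{proof}
(1) We use descending induction on the number of orbits in $X$, which is bounded by Proposition~\ref{dictionary}. A maximal $X$ has $\calK_X=S^{-1}$, and Theorem~\ref{dichotomy} gives the induction step. For $X=\emptyset$, the hypothesis of Theorem~\ref{dichotomy}(1) holds vacuously.

(2) We must be in case (2) of Theorem~\ref{dichotomy}, with $m=4$ and $\calK_X(H)=\emptyset$. So $H$ is an octahedron, and its two vertices $x,x'$ off the rim are the apexes $x_u$ with $u\in U$. Taking for $C$ the rim together with $x$, or with $x'$, we see from (a) that the links of $x+\Lambda$ and $x'+\Lambda$ in $\calK_X$ are empty. By (b) there are no other vertices.
\end{proof}

\section{Mutations of splitting MM modules}\label{sec_mut}

\subsection{Square moves}
In the situation of Corollary~\ref{links}(2), we say that the maximal periodic sets $X\cup(x+\Lambda)$ and $X\cup(x'+\Lambda)$ are related by a \emph{square move}.

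\begin{proposition}\label{connected}
Let $X$ be a periodic set. Any two maximal periodic sets containing $X$ are joined by square moves through maximal periodic sets containing $X$. In particular, all maximal periodic sets have the same number of orbits.
\end{proposition}

\begin{proof}
We use descending induction on the number of orbits in $X$. If $\calK_X$ is empty or disconnected, the assertion is clear from Corollary~\ref{links}(2). Suppose that it is connected. For each vertex $x+\Lambda$ of $\calK_X$, the maximal sets containing $X\cup(x+\Lambda)$ are joined to one another by induction. Two adjacent vertices lie in a common maximal set, and every maximal set containing $X$ contains a vertex of $\calK_X$. This proves the first assertion. The second is the case $X=\emptyset$, since a square move preserves the number of orbits.
\end{proof}

We write $\codim X$ for the number of orbits in a maximal periodic set minus the number in $X$. Thus all maximal faces of $\calK_X$ have $\codim X$ vertices.

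\begin{proposition}\label{mutation}
A periodic set $X$ is maximal if and only if $M_X$ is MM. Two distinct maximal periodic sets are related by a square move if and only if their modules are related by a mutation.
\end{proposition}

\begin{proof}
If $M_X$ is MM, then $X$ is clearly maximal. By Proposition~\ref{known}(1) at least one such $X$ exists. So, by Propositions~\ref{connected} and \ref{known}(3), the module of any maximal periodic set has as many summands as a basic MM module. It is a summand of a basic MM module by Proposition~\ref{known}(2), hence it is MM.

Now consider a square move, with $X,x,x'$ as in Corollary~\ref{links}(2). There are cyclically ordered $a,s,b,t$ such that $x'=x+\rho_{sb}+\rho_{ta}$, and the rim vertices $x+\rho_{sb}$ and $x+\rho_{ta}$ lie in $X$. Put $I=\hi{s}{b}$ and $I'=\hi{t}{a}$, so that $\partial\one_I=\rho_{sb}$ and $\partial\one_{I'}=\rho_{ta}$. Choose $\bu$ with $\partial\bu=x$. The inclusions give an exact sequence
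\[
0\to D(\bu+\one_I+\one_{I'})\to D(\bu+\one_I)\oplus D(\bu+\one_{I'})\xrightarrow{\ \varphi\ }D(\bu).
\]
Its first term is $D_{x'}$, and its middle term is in $\add M_X$.

We show that $\varphi$ is a right $(\add M_X)$-approximation. For $\partial\bw\in X$, the module $\Hom_R(D(\bw),D(\bu))$ is generated by monomials. After changing $\bw$ by an element of $\iota(\ZZ^3)$, such a monomial is an inclusion $D(\bw)\subset D(\bu)$ with $\bw\ge\bu$. It factors through $\varphi$ if $\bw\ge\bu+\one_I$ or $\bw\ge\bu+\one_{I'}$. If neither holds, then $\bw-\bu-\one_I-\one_{I'}$ is negative somewhere on $I$ and somewhere on $I'$, and it is non-negative on the non-empty intervals $\hi{a}{s}$ and $\hi{b}{t}$. By \eqref{unimodal}, this contradicts the compatibility of $\partial\bw$ and $x'$.

The approximation is minimal, because its kernel $D_{x'}$ is indecomposable and is not in $\add M_X$. Hence $M_X\oplus D_{x'}$ is the mutation of $M_X\oplus D_x$ at $D_x$.

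Conversely, two distinct basic splitting MM modules related by a mutation differ in exactly one summand. Their common part is $M_X$ with $\codim X=1$. Then $\calK_X$ is zero dimensional with at least two vertices, and Corollary~\ref{links}(2) applies.
\end{proof}

\subsection{Relations among mutations}

\begin{lemma}\label{cycles}
If $\calK_X$ is non-empty and connected but not simply connected, then $\codim X=2$ and $\calK_X$ is a cycle of length four or five.
\end{lemma}

\begin{proof}
We are in case (2) of Theorem~\ref{dichotomy}. By Corollary~\ref{links}, there are two possibilities.

The first is that $m=4$ and $\calK_{X'}$ consists of two points. Then $X'$ has one orbit more than $X$, and $\codim X'=1$.

The second is that $m=5$ and $X'$ is maximal. The vertices of $H$ off the rim then correspond to the diagonals of a pentagon, compatibility meaning that they do not cross. So $C$ has two vertices off the rim.

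In both cases $\codim X\le2$, so $\calK_X$ is a graph and $\codim X=2$. Each vertex has degree at most two, by Corollary~\ref{links}(2) applied to its link. Hence $\calK_X$ is a cycle, and it is not a triangle because it is flag. By Theorem~\ref{dichotomy}(2)(b) it is the union of $m-2$ stars. If $m=4$, it therefore has at most four edges. If $m=5$, two of the three apexes differ by a root. Their orbits are equal or adjacent by Lemma~\ref{basic}(2), so there are at most five edges.
\end{proof}

\begin{theorem}\label{main}
Let $N$ be a basic splitting modifying $R$-module. Then $\EG(\TMM(R;N))$ is non-empty and connected, and it becomes simply connected after attaching $2$-cells along cycles of length four and five.
\end{theorem}

\begin{proof}
Write $N=M_X$. By Proposition~\ref{mutation}, the vertices of the graph are the maximal periodic sets containing $X$, and its edges are the square moves between them. It is non-empty by the bound in Proposition~\ref{dictionary}, and it is connected by Proposition~\ref{connected}.

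The edges correspond to the periodic sets $Y\supset X$ for which $\calK_Y$ consists of two points. Consider a periodic set $Y\supset X$ for which $\calK_Y$ is a cycle. The maximal sets containing $Y$ correspond to the edges of $\calK_Y$. They form a cycle in the exchange graph of the same length, which is four or five by Lemma~\ref{cycles}. Attach a $2$-cell along each of these cycles, and call the result $E(X)$. We prove that $E(X)$ is simply connected by induction on $\codim X$.

If $\codim X\le1$, then $E(X)$ is a point or an edge. If $\codim X=2$, then $\calK_X$ is a connected graph with degrees at most two, by Corollary~\ref{links}(2). So it is a possibly infinite path or a cycle, and $E(X)$ is a path or a disc.

Let $\codim X\ge3$. Every cell of $E(X)$ is indexed by a periodic set of codimension at most two, which properly contains $X$. Hence $E(X)$ is covered by the subcomplexes $E(X\cup(x+\Lambda))$, where $x+\Lambda$ runs over the vertices of $\calK_X$. The intersection of those indexed by a finite set $F$ of vertices is $E(X\cup F)$ if $F$ is a face, and is empty otherwise. So the non-empty intersections are simply connected by induction, and the nerve is $\calK_X$. This nerve is simply connected by Corollary~\ref{links}(2) and Lemma~\ref{cycles}. We conclude by Lemma~\ref{top}(3).
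\end{proof}

A mutation between two distinct members of $\TMM(R;N)$ is not made at a summand of $N$. So this completes the proof of Theorem~\ref{intro_main}.

\begin{example}
For the conifold, $n=4$ and $\Lambda$ is generated by $\rho_{13}$ and $\rho_{24}$. The set $X=\Lambda$ contains the rim of an octahedron, and $\calK_X$ consists of two points. They give the two splitting MM generators. The complex $\calK(R)$ is a line.

Both lengths in Theorem~\ref{main} are needed. Among the graphs $\EG(\TMMG(R))$ computed in \cite[Section~5]{Nak1}, the one of type 4a has a single cycle, of length four. The one of type 5a contains a cycle of length five, which cannot be a consequence of cycles of even length.
\end{example}

Theorem~\ref{main} places all splitting MM modules in one mutation class. Our method uses rank one in an essential way, and it leaves the following question open.

\begin{question}
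Can every MM module over a three dimensional complete local Gorenstein toric singularity be mutated to a splitting one?
\end{question}

By Theorem~\ref{main}, a positive answer would show that all MM modules over these singularities are connected by mutations.

\end{document}
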